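\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\bv}{\boldsymbol}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The multiplication table problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate $A_k(N)$, the number of distinct products of $k$ integers up to $N$, for all $k$ and $N$. Its size was known for fixed $k$ (Ford, Koukoulopoulos) and for $k$ sufficiently large in terms of $N$ (Sabuncu and T\'afula). We obtain an asymptotic formula for $\log\bigl(A_k(N)/\binom{\pi(N)+k}{k}\bigr)$ as $N\to\infty$, however $k$ varies with $N$, and our estimates contain both known cases. The table undergoes a phase transition at $k=(\log N)^{1/r}$ for every positive integer $r$. Beyond the last of these, products of primes account for its size up to a factor $e^{o(k)}$.
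\end{abstract}

\section{Introduction}

Let $k\ge2$, and let
$$A_k(N)=|\{n_1\cdots n_k:1\le n_i\le N\ (1\le i\le k)\}|$$
be the number of distinct entries in the $k$-dimensional multiplication table of side $N$. The study of $A_2(N)$ goes back to Erd\H os \cite{erd1,erd2}. After work of Tenenbaum \cite{ten}, its order of magnitude was found by Ford \cite{kf1,kf2}, and Koukoulopoulos \cite{dk1} treated every fixed $k\ge3$. With
$$Q(t)=t\log t-t+1\qquad\text{and}\qquad u=\frac{k-1}{\log k},$$
their results state that
\begin{equation}\label{fixed}
A_k(N)\asymp_k\frac{N^k}{(\log N)^{Q(u)}(\log\log N)^{3/2}}.
\end{equation}
Tables with unequal sides were studied in \cite{dk2}, and Green and Sawhney \cite{gs} have announced an asymptotic formula when $k=2$.

At the other extreme, $N$ is fixed and $k\to\infty$. Limbach, Scheidweiler and Triesch \cite{lst} observed that $A_k(N)$ is then eventually a polynomial in $k$, by a theorem of Khovanskii \cite{kho}. Sabuncu and T\'afula \cite{st}, who raise the question of what happens when $k$ varies with $N$, proved that its leading term is
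\begin{equation}\label{huge}
\exp\Bigl\{(2\pi+o(1))\frac{\sqrt N}{\log N}\Bigr\}\frac{k^{\pi(N)}}{\pi(N)!}\qquad(N\to\infty).
\end{equation}

In this paper we treat all dimensions. Products of at most $k$ primes show that $A_k(N)\ge\binom{\pi(N)+k}k$, so it is natural to measure the table by its excess
$$E_k(N)=\log\Bigl(A_k(N)\Big/\binom{\pi(N)+k}{k}\Bigr).$$
The four theorems below determine $E_k(N)$ asymptotically in every range. The first is a uniform version of \eqref{fixed}.

\begin{thm}\label{th1}
There is an absolute constant $C$ such that, for $2\le k\le\log N$,
$$(\log2k)^{-Ck}\le A_k(N)\Big/\frac{N^k}{k!\,(\log N)^{Q(u)}(\log\log N)^{3/2}}\le C^k.$$
\end{thm}

When $k$ is a power of $\log N$, the smooth exponent $Q(u)$ gives way to a staircase.

\begin{thm}\label{th2}
Let $\eps>0$ and $\max\{2,(\log N)^\eps\}\le k\le\log N$. Define the integer $r\ge1$ by $k^r\le\log N<k^{r+1}$. Then
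$$A_k(N)=\frac{e^{O_\eps(k)}}{k!}\biggl(\frac{N(\log\log N)^{r-1}}{\log N}\,\log\frac{e\log N}{k^r}\biggr)^k.$$
\end{thm}

For $k=\lfloor(\log N)^{1/r}\rfloor$ the ratio in Theorem \ref{th1} is therefore $(\log k)^{-k}e^{O_r(k)}$. So the lower bound there is best possible apart from the value of $C$.

The last transition occurs when $k\asymp\log N$. For $x>0$ let $\beta(x)$ be the largest real $\beta$ with $J_{\beta-1}(2x)=0$, where $J$ is the Bessel function, and set
$$\Gamma(\zeta)=\int_0^{1/2}\beta\Bigl(\sqrt{\frac{\zeta}{\tau(1-\tau)}}\Bigr)d\tau,\qquad
F(c)=\min_{\zeta>0}\Bigl\{\zeta-c-c\log\frac\zeta c+\Gamma(\zeta)\Bigr\}.$$

\begin{thm}\label{th3}
If $N\to\infty$ and $k/\log N\to c\in(0,\infty)$, then $E_k(N)/\log N\to F(c)>0$.
\end{thm}

All larger dimensions are described by one formula, which involves the complete elliptic integral
$$\Phi(z)=\int_0^\infty\frac{dt}{\sqrt{t(t+1)(t+1/z)}}\qquad(0<z\le1).$$

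\begin{thm}\label{th4}
Let $N\to\infty$ and $k/\log N\to\infty$. Put $z=k/(k+\pi(N))$ and $\vartheta=\log(1/z)/\log N$. Then
$$E_k(N)\sim2\Phi(z)\,\frac{\arcsin\vartheta}{\vartheta}\,\frac{\sqrt N}{\log N}.$$
\end{thm}

We record the simplest cases.

\begin{cor}\label{cor1}
Let $N\to\infty$.
\begin{enumerate}
\item If $2\le k\le(\log N)^{o(1)}$, then $E_k(N)\sim(k-Q(u))\log\log N$.
\item If $k=(\log N)^{\alpha+o(1)}$ with $0<\alpha<1$ and $1/\alpha\notin\mathbb Z$, then $$E_k(N)\sim\lfloor1/\alpha\rfloor\,k\log\log\log N.$$
\item If $k/\log N\to\infty$ and $k=N^{\alpha+o(1)}$ with $0\le\alpha<1$, then
$$E_k(N)\sim2\arcsin(1-\alpha)\sqrt{k\log N}.$$
\item If $k/\pi(N)\to\infty$, then $E_k(N)\sim2\pi\sqrt N/\log N$.
\item We have $E_k(N)=o(k)$ if and only if $k/\log N\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
For $k\le\log N$ we have $\binom{\pi(N)+k}k\asymp(N/\log N)^k/k!$, and $k-Q(u)\asymp k\log\log(2k)/\log k$. Thus Theorem \ref{th1} gives (a). In the same way Theorem \ref{th2} gives (b), and more generally an asymptotic formula for $E_k(N)$ whenever $(\log N)^\eps\le k=o(\log N)$. In both ranges $E_k(N)/k\to\infty$. Parts (c) and (d) follow from Theorem \ref{th4}, since $\Phi(z)\sim\sqrt z\log(1/z)$ as $z\to0$ and $\Phi(1)=\pi$. Theorem \ref{th4} also gives $E_k(N)\ll\sqrt{k\log N}$, so (e) follows from Theorem \ref{th3} on passing to subsequences.
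\end{proof}

Part (d) contains \eqref{huge}, and Theorem \ref{th4} shows that its range is optimal.

\medskip

{\bf Heuristic argument.} Write each factor as $n_i=m_iP_i$, where $P_i$ is its largest prime factor, and put $m=m_1\cdots m_k$. Once $m$ is given, the choice of the $P_i$ depends only on the sizes of the $m_i$. If $m$ has $j$ prime factors with $\log p\le t$, they can be shared among the $m_i$ in $k^j$ ways, but only about $t^{k-1}$ vectors of sizes result. So it is wasteful to have $j>u\log t$. This single barrier, found in \cite{kf1,dk1}, leads to \eqref{fixed}.

When $k$ is a power of $\log N$, each factor has its own barrier. Indeed, suppose that every $m_i$ has $j$ prime factors with $\log p\le t$. These can be permuted in about $k^{jk}$ ways, with about $t^k$ outcomes. So the $j$-th prime factor of $m_i$ should satisfy $\log p\ge k^j$, which leaves room for only $r$ primes. This explains Theorem \ref{th2}.

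When $k\gg\log N$, only primes and products $qP$ of two primes matter, and we must count the sets of small primes $q$ that can be matched with sets of large primes $P$. For $k\asymp\log N$ this is a queueing problem, whose generator has Bessel functions as eigenvectors. For larger $k$ the queue becomes a fluid and convex duality solves the problem.

\medskip

The framework of Sections \ref{prelim}--\ref{ub} comes from \cite{kf1,kf2,dk1}. In particular, the moments of order slightly above one and the triangular systems of inequalities are ideas of Koukoulopoulos, and cyclic shifts were used in this context by Ford. The obstacle to uniformity is that a moment of order $1+\gamma$, with $\gamma\asymp(\log k)^{-2}$, raises every combinatorial loss to the power $1/\gamma$. We overcome it by giving each factor a deficit of small primes, which pays for these losses, and returning the same number of primes at the top of the range. The pairing of primes on either side of $\sqrt N$ in Section \ref{large} also underlies \cite{st}, and the weights used there for the upper bound are dual feasible functions in the sense of bin packing \cite{fs}. We do not assume \eqref{fixed} or \eqref{huge}.

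\section{Preliminary Results}\label{prelim}

\textbf{Notation.} We write $L=\log N$, $\Lambda=\log\log N$, $\Pi=\pi(N)$ and $[k]=\{1,\dots,k\}$. The functions $\omega(n)$ and $\Omega(n)$ count prime factors without and with multiplicity, and $P^+(n)$ is the largest prime factor, with $P^+(1)=1$. The letter $C$ denotes a large absolute constant that may change from line to line. We always assume that $N$ is large, since Theorems \ref{th1} and \ref{th2} are trivial for bounded $N$.

\medskip

In Sections \ref{prelim}--\ref{ub} we suppose that $2\le k\le L$. Set
$$\mu=u/k,\qquad\Theta=k-Q(u)=u\bigl(1+\log(1/\mu)\bigr).$$
Then $u\ge1/\log2$, $1/k\le\mu\le1/\log4$, $\Theta\le k$ and $\Theta\log k\ll k\log\log2k$.

As in \cite{kf1,dk1}, we divide the primes into blocks. Let $\lambda_0=1$, let $\lambda_s$ be the largest prime with $\sum_{\lambda_{s-1}<p\le\lambda_s}1/p\le1$, and let $D_s$ be the set of primes in $(\lambda_{s-1},\lambda_s]$. Then
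\begin{equation}\label{blocks}
1-\frac1{\lambda_s}\le\sum_{p\in D_s}\frac1p\le1,\qquad\log\lambda_s\asymp e^s\qquad(s\ge1).
\end{equation}
The second relation follows from the first by Mertens' theorem, which shows first that $\sum1/\lambda_s$ converges. Define
$$\mathcal L(m)=\{(\lfloor\log m_1\rfloor,\dots,\lfloor\log m_k\rfloor):m_1\cdots m_k=m\},\qquad V(m)=|\mathcal L(m)|.$$
Let $\mathscr M(y)$ be the set of square-free integers with all prime factors in $(k^2,y]$, and put
$$S(y)=\sum_{m\in\mathscr M(y)}\frac{V(m)}m.$$

\begin{lemma}\label{Vlem}
We have $V(m)\le k^{\Omega(m)}$ and $V(mm')\le2^kV(m)V(m')$. Moreover, $V(m)\le k(2/\eta)^{k-1}m^\eta$ for $0<\eta\le1$.
\end{lemma}

\begin{proof}
The first bound is clear. For the second, each factorization of $mm'$ is the product of factorizations of $m$ and $m'$, and $\lfloor x+x'\rfloor-\lfloor x\rfloor-\lfloor x'\rfloor\in\{0,1\}$. Lastly, if $\bv v\in\mathcal L(m)$, then $v_1+\cdots+v_{k-1}\le\log m$. There are at most $m^\eta(1-e^{-\eta})^{-(k-1)}$ such $(v_1,\dots,v_{k-1})$, and each allows at most $k$ values of $v_k$.
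\end{proof}

\begin{lemma}\label{weight}
Let $h$ be multiplicative, with $h(p)\ge1$ and $\sum_{p\le y}(h(p)-1)/p\le H$. Then $\sum_{m\in\mathscr M(y)}h(m)V(m)/m\le2^ke^{kH}S(y)$.
\end{lemma}

\begin{proof}
Write $h(m)=\sum_{d|m}\prod_{p|d}(h(p)-1)$ and use $V(m)\le2^kk^{\omega(d)}V(m/d)$.
\end{proof}

For a sequence $\xi_1,\xi_2,\dots$ of non-negative integers, set $X(s)=\sum_{j\le s}(\xi_j-u)$ and $X(0)=0$. The next lemma is proved in Section \ref{ord}.

\begin{lemma}\label{walk}
Let the $\xi_j$ be independent Poisson variables of mean $u$.
\begin{enumerate}
\item For $n\ge0$ and real $x,y\ge0$,
$$\PP\Bigl(\max_{0\le s\le n}X(s)\le x,\ X(n)=x-y\Bigr)\ll\frac{k(x+1)(y+1)}{(n+1)^{3/2}}.$$
\item Let $n\ge1$. Conditionally on $\xi_1+\cdots+\xi_n=\lfloor un\rfloor$, with probability at least $1/(2n)$ we have
\begin{equation}\label{good}
X(s)\le0\quad(1\le s\le n)\qquad\text{and}\qquad\sum_{s=0}^n\exp\{X(s)/k^4\}\le k^C.
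\end{equation}
\end{enumerate}
\end{lemma}

\section{Lower bounds}\label{lb}

In this section we prove the lower bounds in Theorems \ref{th1} and \ref{th2}.

\begin{lemma}\label{transfer}
Let $\mathcal S$ be a set of pairs $(m,\bv v)$ with $\bv v\in\mathcal L(m)$ and $\max_iv_i\le L/4$. Then
$$k!\,A_k(N)\ge\Bigl(\frac N{CL}\Bigr)^k\sum_{(m,\bv v)\in\mathcal S}\frac1m.$$
In particular, $k!\,A_k(N)\ge(N/CL)^kS(N^{1/(C_1k)})$ for some absolute constant $C_1$.
\end{lemma}

\begin{proof}
For each pair choose distinct primes $P_i\in(Ne^{-v_i-2},Ne^{-v_i-1}]$. This can be done in at least $(N/CL)^k/m$ ways, and $mP_1\cdots P_k$ lies in the table. The $P_i$ are its prime factors exceeding $\sqrt N$, and the ordered tuple $(P_i)$ determines $\bv v$. So each integer arises at most $k!$ times.

Now let $y=N^{1/(C_1k)}$. Lemma \ref{weight} with $h(m)=m^{1/\log y}$ shows that the terms $m>N^{1/4}$ contribute at most $e^{-C_1k/4+O(k)}S(y)$ to $S(y)$. This is at most $S(y)/2$ if $C_1$ is large, and the second assertion follows.
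\end{proof}

The next lemma controls the chance that two factorizations give the same vector.

\begin{lemma}\label{forest}
Let $\mathcal I$ be a finite set and $f,g:\mathcal I\to[k]$. Regard $\iota\in\mathcal I$ as an edge joining $f(\iota)$ to $g(\iota)$, and let $\mathcal F\subset\mathcal I$ be a forest. Let $\mathcal P_\iota$ be a finite set of primes with $\log p\ge t_\iota>0$. Then the sum of $\prod_\iota1/p_\iota$ over those $p_\iota\in\mathcal P_\iota$ for which
\begin{equation}\label{close}
\Bigl|\sum_{f(\iota)=i}\log p_\iota-\sum_{g(\iota)=i}\log p_\iota\Bigr|<1\qquad(1\le i\le k)
\end{equation}
is at most
$$\prod_{\iota\in\mathcal F}\frac{C_0}{t_\iota}\prod_{\iota\notin\mathcal F}\sum_{p\in\mathcal P_\iota}\frac1p,$$
where $C_0\ge1$ is absolute.
\end{lemma}

\begin{proof}
Fix $p_\iota$ for $\iota\notin\mathcal F$, and dismantle $\mathcal F$ by removing one leaf at a time. When the leaf $i$ and its edge $\iota$ are removed, the $i$-th inequality in \eqref{close} confines $\log p_\iota$ to an interval of length 2. This interval depends only on the fixed primes and on the edges removed earlier. By Chebyshev's bound, the sum of $1/p_\iota$ over it is at most $C_0/t_\iota$. Now sum over the edges in the reverse order.
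\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th2}]
Let $w=\log(L/k^r)$. For $1\le j\le r$ let $\mathcal P_j$ be the set of primes with $k^j<\log p\le\min\{k^{j+1},L/(4r)\}$, and let $M_j=\sum_{p\in\mathcal P_j}1/p$. Then $M_j=\log k+O_\eps(1)$ for $j<r$, and $M_r=w+O_\eps(1)$. Put $r'=r$ if $M_r\ge1$, and $r'=r-1$ otherwise. Then
$$M:=M_1\cdots M_{r'}\asymp_\eps\Lambda^{r-1}(1+w).$$
Consider the tuples with $m_i=\prod_{j\le r'}p_{i,j}$, where the $p_{i,j}\in\mathcal P_j$ are distinct. Give such a tuple the weight $1/m$, where $m=m_1\cdots m_k$. The total weight is at least $M^k/2$, because all these primes exceed $e^k$.

Two tuples with the same product differ by permutations $\tau_1,\dots,\tau_{r'}$ of $[k]$. Join $i$ to $\tau_j(i)$ by an edge of level $j$, and build a spanning forest greedily, starting from the highest level. It has at least $k-\mathrm{cyc}(\tau_j)$ edges of level $\ge j$, where $\mathrm{cyc}$ counts cycles. By Lemma \ref{forest}, the sum of $1/m$ over pairs of tuples with the same $m$ and the same vector $\bv v=(\lfloor\log m_i\rfloor)_i$ is at most
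$$C_0^kM^k\Bigl(\sum_{\tau}k^{\mathrm{cyc}(\tau)-k}\Bigr)^{r'}=C_0^kM^k\prod_{i<k}\Bigl(1+\frac ik\Bigr)^{r'}\le e^{O_\eps(k)}M^k.$$
By the Cauchy--Schwarz inequality, the sum of $1/m$ over the distinct pairs $(m,\bv v)$ that arise is at least $e^{-O_\eps(k)}M^k$. Since $\log m_i\le L/4$, Lemma \ref{transfer} completes the proof.
\end{proof}

We turn to Theorem \ref{th1}. For a partition $\sigma$ of $[k]$, let $\sigma(i)$ be the class containing $i$, and let the \emph{rank} $\nu(\sigma)$ be $k$ minus the number of classes. Write $\sigma\succeq\sigma'$ if $\sigma'$ refines $\sigma$. A \emph{flag} of length $T$ is a sequence $\sigma_1\succeq\cdots\succeq\sigma_T$. Set
$$\phi(\sigma)=\sum_{i=1}^k\log|\sigma(i)|,\qquad\delta(\sigma)=\nu(\sigma)-\mu\phi(\sigma),\qquad d(\sigma)=\min\Bigl\{\nu(\sigma),\,k-\max_i|\sigma(i)|\Bigr\}.$$

\begin{lemma}\label{part}
\begin{enumerate}
\item We have $\delta(\sigma)\ge\mu d(\sigma)/8$.
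\item At most $2k^{2d}$ partitions satisfy $d(\sigma)=d$.
\item If $\sigma\succeq\sigma'$, then $d(\sigma)-d(\sigma')\le\nu(\sigma)-\nu(\sigma')\le\phi(\sigma)-\phi(\sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A class of size $j$ contributes $j-1-\mu j\log j$ to $\delta$. This function vanishes at $1$ and $k$, and its second derivative is at most $-\mu/k$. So it is at least $\mu(j-1)(k-j)/(2k)$. With $g=k-\max_i|\sigma(i)|$, we get $\delta\ge\mu\nu g/(2k)$. As $\nu+g\ge k-1$, we have $\max\{\nu,g\}\ge k/4$, and (a) follows.

(b) If $\nu=d$, list $d$ pairs whose merging produces $\sigma$. If $g=d$, list the elements outside a largest class, each with a representative of its class.

(c) Merging two classes raises $\nu$ by 1, does not raise $g$, and raises $\phi$ by at least $\log4$.
\end{proof}

Choose $s_0=2\log k+O(1)$ so large that $\log\lambda_{s_0+s-1}\ge Ck^2e^s$ for all $s\ge1$, with $C\ge C_0$. Let $y=N^{1/(C_1k)}$, and let $T$ be the largest positive integer with $\lambda_{s_0+T}\le y$, or $0$ if there is none. By \eqref{blocks}, $T\ll\Lambda$ and $T\ge\Lambda-3\log k-O(1)$, so
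\begin{equation}\label{Tsize}
e^{T\Theta}\ge(\log2k)^{-Ck}L^\Theta.
\end{equation}
A \emph{shape} is an array $\bv\xi=(\xi_{i,s})$ of non-negative integers, with $i\in[k]$ and $1\le s\le T$, such that $\sum_i\xi_{i,s}\le ks$ for all $s$. Put $\bv\xi!=\prod_{i,s}\xi_{i,s}!$ and
$$Z(\bv\xi)=\sum_{\sigma_1\succeq\cdots\succeq\sigma_T}k^{-2\nu(\sigma_1)}\prod_{s=1}^T\Bigl(e^{-\nu(\sigma_s)}\prod_{i=1}^k|\sigma_s(i)|^{\xi_{i,s}}\Bigr).$$

\begin{lemma}\label{shape}
If $T\ge1$, then $S(y)\ge\frac14\sum_{\bv\xi}\bigl(\bv\xi!\,Z(\bv\xi)\bigr)^{-1}$, the sum being over all shapes.
\end{lemma}

\begin{proof}
Let $\mathcal T(\bv\xi)$ be the set of tuples $\bv m=(m_1,\dots,m_k)$ with square-free product $m$, in which $m_i$ consists of $\xi_{i,s}$ primes from $D_{s_0+s}$ for each $s$. Let $R(\bv m)$ count the factorizations $m=m_1'\cdots m_k'$ with $\lfloor\log m_i'\rfloor=\lfloor\log m_i\rfloor$ for all $i$. Then
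$$S(y)\ge\sum_{\bv\xi}\sum_{\bv m\in\mathcal T(\bv\xi)}\frac1{mR(\bv m)}.$$
Choosing the primes one at a time and using \eqref{blocks}, we find that
$$\bv\xi!\sum_{\bv m\in\mathcal T(\bv\xi)}\frac1m\ge1-\sum_{s\ge1}\frac{(ks+1)^2}{\lambda_{s_0+s-1}}\ge\frac12.$$
By the Cauchy--Schwarz inequality, it remains to show that $\bv\xi!\sum_{\mathcal T(\bv\xi)}R(\bv m)/m\le Z(\bv\xi)$.

Label the primes of $m$ by a set $\mathcal I$, and let $f(\iota)$ be the index of the factor containing $p_\iota$. A second factorization is given by a map $g:\mathcal I\to[k]$, and \eqref{close} holds. Say that $\iota$ has level $s$ if $p_\iota\in D_{s_0+s}$, and let $\sigma_s$ be the partition into connected components formed by the edges of level $\ge s$. Since $g(\iota)\in\sigma_s(f(\iota))$ for $\iota$ of level $s$, a given flag arises from at most $\prod_{i,s}|\sigma_s(i)|^{\xi_{i,s}}$ maps $g$. For each such $g$, the greedy spanning forest has $\nu(\sigma_s)$ edges of level $\ge s$. In Lemma \ref{forest}, a forest edge of level $s$ contributes at most $k^{-2}e^{-s}$, and every other edge at most $1$. The product is $k^{-2\nu(\sigma_1)}\prod_se^{-\nu(\sigma_s)}$, as required.
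\end{proof}

The next lemma is our fractional moment estimate. Its first half is a quantitative form of \cite[Lemmas 3.6 and 3.7]{dk1}. Set
$$\gamma=\mu^2,\qquad\Delta=\lceil11\gamma^{-1}\log k\rceil\ge8.$$
For a flag $\bv\rho=(\rho_1,\dots,\rho_n)$, put $\ell(\bv\rho)=d(\rho_n)+\nu(\rho_1)-\nu(\rho_n)$.

\begin{lemma}\label{moment}
Suppose that $\xi_1,\dots,\xi_n$ satisfy \eqref{good}. For each $s$, distribute $\xi_s$ objects uniformly and independently among $k$ boxes, and let $\xi'_{i,s}$ be the number in box $i$. Let
$$Z'=\sum_{\bv\rho}e^{-\Delta\ell(\bv\rho)}\prod_{s=1}^n\Bigl(e^{-\nu(\rho_s)}\prod_{i=1}^k|\rho_s(i)|^{\xi'_{i,s}}\Bigr).$$
Then $\EE[1/Z']\ge C^{-k}$.
\end{lemma}

\begin{proof}
Set $t_\nu=(k-1-\nu+(\nu+1)^{1+\gamma})/k$. This increases from $t_0=1$ to $t_{k-1}=k^\gamma$. By convexity, $k^{-1}\sum_i|\rho(i)|^\gamma\le t_{\nu(\rho)}$ for every partition $\rho$. Since $\gamma<1$, writing $\nu_s=\nu(\rho_s)$ we get
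\begin{equation}\label{frac}
\EE[(Z')^\gamma]\le\sum_{\bv\rho}e^{-\gamma\Delta\ell(\bv\rho)}\prod_{s=1}^nt_{\nu_s}^{\xi_s}e^{-\gamma\nu_s}.
\end{equation}
The function $f(x)=ke^{\gamma x/u}-(k-1-x)-(x+1)^{1+\gamma}$ vanishes at $0$ and $k-1$. Between these points,
$$f''(x)\le k^{1+\gamma}\gamma^2u^{-2}-\gamma(1+\gamma)k^{\gamma-1}=-\gamma^2k^{\gamma-1}.$$
For $1\le\nu\le k-2$ we deduce that $f(\nu)\ge\gamma^2k^{\gamma-1}/2$, whence $t_\nu e^{-\gamma\nu/u}\le1-\gamma^2/(2k^2)$. As $\gamma\ge k^{-2}$ and $u\ge1$, this gives
$$t_\nu^ue^{-\gamma\nu}\le\exp\{-k^{-7}\}\quad(1\le\nu\le k-2),\qquad t_\nu^ue^{-\gamma\nu}=1\quad(\nu=0,k-1).$$
Also $k(t_{k-1}-t_{k-2})\ge\gamma$, so that $\log(t_{k-1}/t_{k-2})\ge k^{-4}$. Let $s_1$ be the number of $s$ with $\nu_s=k-1$, and put $\nu_{n+1}=0$. Partial summation and the bound $X\le0$ give
$$\prod_{s=1}^nt_{\nu_s}^{\xi_s-u}=\prod_{s=1}^n\bigl(t_{\nu_s}/t_{\nu_{s+1}}\bigr)^{X(s)}\le\exp\{X(s_1)/k^4\}.$$

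Now consider the flags with $d(\rho_n)=d$ and $\nu_1-\nu_n=j$. Such a flag is determined by three things: the partition $\rho_n$ (at most $2k^{2d}$ choices), a chain of $j$ merges from $\rho_n$ to $\rho_1$ passing through every $\rho_s$ (at most $k^{2j}$ choices), and the number of indices $s$ spent at each of the $j+1$ members of the chain. Summing over the number spent at rank $k-1$ gives at most $k^C$, by \eqref{good}. Each rank between $1$ and $k-2$ gives a geometric series with sum at most $k^8$. The number spent at rank $0$ is determined by the others. Hence \eqref{frac} is at most
$$k^C\sum_{d,j\ge0}2k^{2d+2j+8(j+1)}k^{-11(d+j)}\le k^{O(1)}.$$
By Jensen's inequality, $\EE[1/Z']\ge\EE[(Z')^\gamma]^{-1/\gamma}\ge e^{-O((\log k)^3)}\ge C^{-k}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th1}]
By Lemma \ref{transfer} and \eqref{Tsize}, it suffices to show that
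\begin{equation}\label{goal}
S(y)\ge(\log2k)^{-Ck}e^{T\Theta}(T+1)^{-3/2}.
\end{equation}
This is clear if $T=0$. Let $a=\lceil\Delta^2/\mu\rceil\le(\log2k)^C$ and $\kappa=\Delta/a\le\mu/8$.

Call a sequence $(\eta_1,\dots,\eta_b)$ of non-negative integers with sum $R$ a \emph{$(b,R)$-row} if $\eta_1+\cdots+\eta_s\le Rs/b$ for all $s$. Every sequence with sum $R$ has a cyclic shift that is a $(b,R)$-row. Therefore
\begin{equation}\label{rowmass}
\sum_{(b,R)\text{-rows}}\ \prod_s\frac1{\eta_s!}\ge\frac1b\,\frac{b^R}{R!}=\frac1b\,e^{b\Theta/k}\mu^{\mu b-R}\,\PP(\mathrm{Poisson}(\mu b)=R).
\end{equation}
For any flag, $\log|\sigma_s(i)|$ is non-negative and non-increasing in $s$. So for a $(b,R)$-row, partial summation gives
\begin{equation}\label{rowbound}
\sum_s\eta_s\log|\sigma_s(i)|\le\frac Rb\sum_s\log|\sigma_s(i)|.
\end{equation}

Suppose first that $1\le T\le2a$. Use the shapes whose $k$ rows are all $(T,\lfloor\mu T\rfloor)$-rows. By \eqref{rowbound} and the inequality $\delta\ge0$, the term of $Z(\bv\xi)$ belonging to a flag is at most $k^{-2\nu(\sigma_1)}$. A flag with $\nu(\sigma_1)=j$ is specified by $j$ merges, each given by two indices and a level. Hence $Z(\bv\xi)\le\sum_{j<k}T^j\le(2a)^k$. By \eqref{rowmass}, the sum of $1/\bv\xi!$ over our shapes is at least $a^{-Ck}e^{T\Theta}$. So \eqref{goal} follows from Lemma \ref{shape}.

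Now suppose that $T=2a+n$ with $n\ge1$. Put $R_\pm=\lfloor\mu a\pm\Delta\rfloor$. We use the shapes with the following three properties.
\begin{itemize}
\item For each $i$, the first $a$ entries $\xi_{i,s}$ form an $(a,R_-)$-row.
\item For each $i$, the last $a$ entries form an $(a,R_+)$-row.
\item The middle entries $\xi'_{i,s}=\xi_{i,a+s}$, $1\le s\le n$, have column sums $\xi_s$ that add up to $\lfloor un\rfloor$ and satisfy \eqref{good}.
\end{itemize}
These arrays are shapes, since $\mu+\kappa<1$ and $\xi_s\le us$.

Take a flag of length $T$, and let $\rho_s=\sigma_{a+s}$, $1\le s\le n$, be its middle part. For $1\le s\le a$, pair the levels $s$ and $a+n+s$, and write $\sigma=\sigma_s$ and $\sigma'=\sigma_{a+n+s}$. Then $\sigma\succeq\rho_1\succeq\rho_n\succeq\sigma'$, and Lemma \ref{part} gives
\begin{align*}
(\mu-\kappa)\phi(\sigma)-\nu(\sigma)+(\mu+\kappa)\phi(\sigma')-\nu(\sigma')
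&=-\delta(\sigma)-\delta(\sigma')-\kappa\bigl(\phi(\sigma)-\phi(\sigma')\bigr)\\
&\le-\kappa\bigl(d(\sigma')+\nu(\sigma)-\nu(\sigma')\bigr)\le-\kappa\ell(\bv\rho).
\end{align*}
Sum over $s$ and apply \eqref{rowbound}, noting that $R_\pm/a\le\mu\pm\kappa$. We find that the $2a$ outer levels contribute a factor of at most $e^{-\Delta\ell(\bv\rho)}$ to the product in $Z(\bv\xi)$.

Given $\bv\rho$, the outer levels are specified by a list of $j\le\nu(\sigma_1)$ merges. Namely, we list those that build $\sigma_{a+n+1}$ from singletons and those that build $\sigma_1$ from $\rho_1$, each with its level. There are at most $(2ak^2)^j$ such lists. Thus
$$Z(\bv\xi)\le Z'\sum_{j<k}(2a)^j\le(2a)^kZ',$$
with $Z'$ as in Lemma \ref{moment}.

It remains to sum over the shapes. Since $|R_\pm-\mu a|\le2\sqrt{\mu a}$ and $R_-+R_+\ge2\mu a-2$, the outer rows have total mass at least $a^{-Ck}e^{2a\Theta}$, by \eqref{rowmass}. For fixed column sums, Lemma \ref{moment} gives
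$$\sum_{\bv\xi'}\frac1{\bv\xi'!\,Z'}=\EE[1/Z']\prod_{s=1}^n\frac{k^{\xi_s}}{\xi_s!}\ge C^{-k}\prod_{s=1}^n\frac{k^{\xi_s}}{\xi_s!}.$$
By Lemma \ref{walk}(b), the sum of the last product over the permitted column sums is at least
$$\frac1{2n}\,\frac{(kn)^{\lfloor un\rfloor}}{\lfloor un\rfloor!}\gg\frac{e^{n\Theta}}{k^2n^{3/2}}.$$
Inserting these estimates into Lemma \ref{shape} yields \eqref{goal}.
\end{proof}

\section{Upper bounds}\label{ub}

We now complete the proofs of Theorems \ref{th1} and \ref{th2}.

\begin{lemma}\label{uptransfer}
We have $k!\,A_k(N)\le(CN/L)^kS(N)$.
\end{lemma}

\begin{proof}
Write $n_i=m_iP_i$ with $P_i=P^+(n_i)$, and put $m=\prod m_i$ and $v_i=\lfloor\log m_i\rfloor$. The product $n_1\cdots n_k$ is determined by $m$ and the multiset of pairs $(v_i,P_i)$. If a value $v$ occurs $j$ times, the corresponding multiset of $P_i$ can be chosen in at most $(\pi(Ne^{-v})+k)^j/j!$ ways. Therefore
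$$k!\,A_k(N)\le\sum_{P^+(m)\le N}\sum_{\bv v}\prod_{i=1}^k\bigl(\pi(Ne^{-v_i})+k\bigr),$$
where $\bv v\in\mathcal L(m)$ comes from a factorization with $m_iP^+(m_i)\le N$ for all $i$.

Let $h$ be completely multiplicative with $h(p)=\exp\sqrt{(\log p)/L}$, and put $w_i=L/\log(eN/m_i)$. Since $k\le L$ and $L^2e^{-L/w_i}\le w_i^2$, we have
$$\pi(Ne^{-v_i})+k\ll\frac N{Lm_i}(1+w_i^2).$$
If $m_i\le\sqrt N$, then $w_i\le2$. Otherwise, as $\log p\le L/w_i$ for all $p|m_i$, we have $\log h(m_i)\ge\sqrt{w_i}/2$. In both cases $1+w_i^2\ll h(m_i)$, so
$$k!\,A_k(N)\le\Bigl(\frac{CN}L\Bigr)^k\sum_{P^+(m)\le N}\frac{h(m)V(m)}m.$$
Write $m=abm'$, where $P^+(a)\le k^2$, $b$ is square-full and composed of primes exceeding $k^2$, and $m'\in\mathscr M(N)$. Lemma \ref{Vlem} gives $V(m)\le C^ka^{1/2}k^{\Omega(b)}V(m')$. Note that $h(p)\le e$ for $p\le N$, and $h(p)\le1.1$ for $p\le L^2$. So the sum over $a$ is $\exp O(\sum_{p\le k^2}p^{-1/2})\le C^k$, and the sum over $b$ is $\exp O(k^2\sum_{p>k^2}p^{-2})\ll1$. Finally, the sum over $m'$ is at most $C^kS(N)$ by Lemma \ref{weight}.
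\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th1}]
Choose $n=\Lambda+O(1)$ with $\lambda_n\ge N$. Suppose that $m\in\mathscr M(N)$ has $\xi_j$ prime factors in $D_j$. For $0\le s\le n$, apply the last bound of Lemma \ref{Vlem}, with $\eta=e^{-s}$, to the part of $m$ in $D_1\cup\cdots\cup D_s$, and apply the first bound to the rest. Since $e^{(k-1)s}=k^{us}$, we obtain
$$V(m)\le C^kk^{\omega(m)-X(s)}W_s,\qquad W_s=\exp\Bigl\{C\sum_{j\le s}\xi_je^{j-s}\Bigr\}.$$
The sum of $1/m$ over all such $m$ is at most $\prod_j1/\xi_j!$. Hence, with the $\xi_j$ now independent Poisson variables of mean $u$,
$$S(N)\le C^ke^{n\Theta}\,\EE\Bigl[\mu^{-X(n)}\min_{0\le s\le n}k^{-X(s)}W_s\Bigr].$$
Take $s$ to be a point where $X$ is largest. Both $u$ and $1/\mu$ exceed $e^{1/4}$, so
$$\mu^{-X(n)}k^{-X(s)}=u^{-X(s)}\mu^{X(s)-X(n)}\le e^{-X(s)/4}e^{(X(n)-X(s))/4}.$$
By independence, the expectation is at most $\sum_{s=0}^nU_sU'_{n-s}$, where
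$$U_s=\EE\Bigl[e^{-X(s)/4}W_s;\ \max_{0\le j\le s}X(j)=X(s)\Bigr],\qquad U'_s=\EE\Bigl[e^{X(s)/4};\ \max_{0\le j\le s}X(j)\le0\Bigr].$$
Lemma \ref{walk}(a) gives $U_s'\ll k(s+1)^{-3/2}$.

To estimate $U_s$, absorb $W_s$ into the measure. This produces a factor $e^{O(u)}$ and adds to each $\xi_j$ an independent Poisson variable of mean $O(ue^{j-s})$. Let $J$ be the sum of the added variables, so that $\EE J\ll u$. If the new walk attains its maximum $x\ge0$ at time $s$, then the old walk is at most $x$ throughout and ends at $x-J$. Given $J$, the possible values of $x$ differ by integers. So Lemma \ref{walk}(a) gives
$$U_s\ll e^{O(u)}\,k\,\EE[J+1]\,(s+1)^{-3/2}\le C^k(s+1)^{-3/2}.$$
Summing over $s$, we conclude that $S(N)\le C^kL^\Theta\Lambda^{-3/2}$. Now apply Lemma \ref{uptransfer}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th2}]
Let $w=\log(L/k^r)<\log k$ and $B=\Lambda^{r-1}(1+w)$. By Lemma \ref{uptransfer}, we must show that $S(N)\le e^{O_\eps(k)}B^k$.

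Call $a\in\mathscr M(N)$ \emph{light} if $\omega(a)<r$, or if $\omega(a)=r$ and $\log P^+(a)>k^r$. Call it \emph{heavy} otherwise. The sum of $1/a$ over light $a$ is $O_\eps(B)$. Define a multiplicative function $x$ by
$$x(p)=\frac k\Lambda+k\sqrt{\frac{\log p}L}+k\sqrt{\frac{\log p}{k^r}}\,1_{\log p\le k^r}.$$
Then $\sum_{p\le N}x(p)/p\ll k$, so $\sum_{d\in\mathscr M(N)}x(d)/d\le C^k$. Let $x_*(v)$ be the minimum of $x(a)$ over heavy $a$ with $\lfloor\log a\rfloor=v$, or $\infty$ if there are none.

For each pair $(m,\bv v)$ counted in $S(N)$, choose a factorization giving rise to it. The pair is determined by the light $m_i$ with their positions, the product $d$ of the heavy $m_i$, and the values $v_i$ at the heavy positions. Also $x(d)\ge\prod_{m_i\text{ heavy}}x_*(v_i)$. Hence
$$S(N)\le C^k\Bigl(O_\eps(B)+\sum_v\frac1{x_*(v)}\Bigr)^k.$$
Let $a$ be heavy, with $\omega(a)=j$ and $\lfloor\log a\rfloor=v$. Put $t=k^r$ if $j=r$, and $t=L$ if $j>r$. Then $v\le jt$ and $(v+1)/(2j)\le\log P^+(a)\le t$, so
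$$x(a)\ge k\Bigl(\frac k\Lambda\Bigr)^{j-1}\sqrt{\frac{v+1}{2jt}}.$$
Thus a given $j$ contributes $O(jt\Lambda^{j-1}k^{-j})$ to the sum over $v$. Since $k\ge2\Lambda$, it follows that
$$\sum_v\frac1{x_*(v)}\ll_\eps\Lambda^{r-1}+\frac{\Lambda^rL}{k^{r+1}}\ll_\eps\Lambda^{r-1}\bigl(1+(\log k)e^{w-\log k}\bigr)\ll B.$$
In the last step we used that $(w+g)e^{-g}\le w+1$ for $g=\log k-w\ge0$.
\end{proof}

\section{Dimensions of order $\log N$}\label{crit}

In this section we prove Theorem \ref{th3}. For $x,\kappa,h>0$, define
$$Y_h(x,\kappa)=\sum_{j\ge0}x^{2j}\int\exp\Bigl\{-\kappa\sum_{l\le j}(t_l'-t_l)\Bigr\}\,d\bv t\,d\bv t',$$
where the integral is over $0<t_1<\cdots<t_j<h$ and $0<t_1'<\cdots<t_j'<h$ with $t_l<t_l'$ for all $l$. The term $j=0$ is 1.

\begin{lemma}\label{bessel}
The function $\beta$ is smooth, with $0<\beta(x)\le2x$ and $0\le\beta'(x)\le2$. Moreover,
$$h\kappa\beta(x/\kappa)-O(1)\le\log Y_h(x,\kappa)\le h\kappa\beta(x/\kappa),$$
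uniformly for $h>0$ and for $x/\kappa$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
On $\ell^2(\{0,1,\dots\})$ consider the operator
$$(H\psi)(n)=x\bigl(\psi(n-1)+\psi(n+1)\bigr)-\kappa n\psi(n),\qquad\psi(-1)=0.$$
It is self-adjoint and bounded above, and has compact resolvent. By the three-term recurrence, its eigenvalues are simple and its eigenvectors do not vanish at $0$.

Let $\kappa=1$. The following description of the spectrum is classical. The sequence $J_{n+b}(2x)$ is square-summable and solves the recurrence with eigenvalue $b$. Since the Wronskian is constant, it is the only such solution up to scaling. So $b$ is an eigenvalue exactly when $J_{b-1}(2x)=0$, and the top eigenvalue is $\beta(x)$. Being simple, it depends smoothly on $x$, as does its normalized eigenvector. By the variational principle it is positive and convex in $x$. The off-diagonal part of $H$ has norm $2x$, and the bounds for $\beta$ and $\beta'$ follow. For general $\kappa$, the top eigenvalue is $\kappa\beta(x/\kappa)$.

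Let $e_0$ be the unit vector at $0$, and expand $\langle e^{hH}e_0,e_0\rangle$ in powers of the off-diagonal part. We get an integral over non-negative paths from $0$ to $0$, with upward steps at times $t_l$ and downward steps at times $t_l'$. The area under such a path is $\sum(t_l'-t_l)$. So $\langle e^{hH}e_0,e_0\rangle=Y_h(x,\kappa)$, and the spectral theorem completes the proof.
\end{proof}

For $P^+(n)\le N$, let $b(n)$ be the least number of integers up to $N$ whose product is $n$, with $b(1)=0$. For $\zeta>0$ put $z=\zeta L^2/N$ and $A_0(N)=1$, and set
$$\Xi(\zeta)=\sum_{P^+(n)\le N}z^{b(n)}=(1-z)\sum_{j\ge0}A_j(N)z^j.$$

\begin{lemma}\label{grand}
For fixed $\zeta>0$ we have $L^{-1}\log\Xi(\zeta)\to\zeta+\Gamma(\zeta)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Implied constants may depend on $\zeta$. Fix a small $\eps>0$, a large $h$, and $0\le\eta\le1/2$. Let $T_i=L/2-ih$ for $0\le i\le I$, where $I$ is the first index with $T_I\le\eps L$. For primes $q\le P$ with $qP\le N$, write $t=\log q$ and $t'=\log(N/P)$. Then $t\le t'$ and $t\le L/2$. Say that $qP$ \emph{belongs to cell} $i$ if $T_i<t\le t'<T_{i-1}$.

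Let $Z_i(\eta)$ be the sum of $z^j(N^j/n)^\eta$ over all $j\ge0$ and all integers $n$ that are products of $j$ numbers belonging to cell $i$. Such an $n$ corresponds to two multisets of primes whose parameters, when sorted, satisfy $t_l\le t_l'$. Its weight is
$$\frac{(\zeta L^2)^j}n\exp\Bigl\{-(1-\eta)\sum_{l\le j}(t_l'-t_l)\Bigr\}.$$
By the Prime Number Theorem, the measures $T_i\sum_qq^{-1}\delta_{t-T_i}$ and $(L-T_i)\sum_PP^{-1}\delta_{t'-T_i}$ converge weakly to Lebesgue measure on $(0,h)$, uniformly in $i$. This gives the limit of the $j$-th term, repeated primes being negligible. Also, the $j$-th term is at most
$$2^{-j}\prod_q(1-2L/q)^{-1}\prod_P(1-\zeta L/P)^{-1}\ll_{\eps,h}2^{-j},$$
where $q$ and $P$ run over the primes of the cell. Hence, uniformly in $i$,
\begin{equation}\label{cell}
Z_i(\eta)=Y_h(x_i,1-\eta)+o(1),\qquad x_i^2=\frac{\zeta L^2}{T_i(L-T_i)}.
\end{equation}

For the lower bound, note that different cells use different primes, none of which exceeds $N^{1-\eps/2}$. Therefore
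$$\log\Xi\ge\sum_{N^{1-\eps/2}<p\le N}\log(1+z)+\sum_i\log Z_i(0).$$
The first sum is $(\zeta+o(1))L$. Apply \eqref{cell} and Lemma \ref{bessel} to the second, and let $N\to\infty$, then $h\to\infty$, and then $\eps\to0$. This gives the required lower bound.

For the upper bound, take $\eta>0$. Write $n$ as a product of $b(n)$ factors $a_ln_l\le N$, where $P^+(a_l)\le L$ and all prime factors of $n_l$ exceed $L$. Then
$$z\le a_l^{-\eta}f(n_l),\qquad\text{where }f(m)=z(N/m)^\eta.$$
The product of the $a_l$ contributes to $\Xi$ a factor of at most $\prod_{p\le L}(1-p^{-\eta})^{-1}=e^{o(L)}$. We discard the $n_l$ equal to $1$, since $f(1)\le1$. We sort the others into classes and sum separately over the product of the $n_l$ in each class. If $y$ is completely multiplicative, $0\le y(p)<1$, and $f\le y$ on a class, then that class contributes a factor of at most $\prod_{L<p\le N}(1-y(p))^{-1}$. The classes are as follows.

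(i) \emph{Primes.} Take $y(p)=f(p)=o(1)$. The factor is $\exp\{(\zeta/(1-\eta)+o(1))L\}$.

(ii) \emph{Integers with $\Omega(m)\ge3$.} Since $f(m)\le\zeta L^2/m$, we may take $y(p)=L^{3/4}/p$. The factor is $e^{o(L)}$.

(iii) \emph{Products $qP$ belonging to cell $i$.} The factor is at most $Z_i(\eta)$.

(iv) \emph{The remaining products $qP$.} Here $[t,t']$ meets the set $[0,T_I]\cup\{T_0,\dots,T_I\}$. If $d(\cdot)$ denotes the distance to this set, then $d(t)+d(t')\le t'-t$. For $L<q\le\sqrt N$ and $L<P<N/L$, put
$$y_1(q)=\frac{\sqrt{\zeta Lt}}q\,e^{-d(t)/4},\qquad y_2(P)=\frac{\sqrt\zeta\,L^{3/2}}{P\sqrt{t'}}\,e^{-d(t')/4},$$
and let these functions vanish at other primes. Both are $o(1)$. Since $\sqrt{t/t'}\ge e^{-(t'-t)/4}$ for $t\ge2$, we have
$$y_1(q)y_2(P)\ge\frac{\zeta L^2}{qP}e^{-(t'-t)/2}\ge f(qP).$$
So we may take $y(p)=y_1(p)+y_2(p)$. By Chebyshev's bound,
$$\sum_py(p)\ll\sum_{1\le t\le L-1}\frac{L^{3/2}e^{-d(t)/4}}{\sqrt t\,(L-t)}\ll\Bigl(\sqrt\eps+\frac1h\Bigr)L.$$

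Combining these estimates with \eqref{cell} and Lemma \ref{bessel}, we find that
$$\limsup_{N\to\infty}\frac{\log\Xi}L\le\frac\zeta{1-\eta}+(1-\eta)\,\Gamma\Bigl(\frac\zeta{(1-\eta)^2}\Bigr)+O\Bigl(\sqrt\eps+\frac1h\Bigr).$$
Finally, let $\eps,\eta\to0$ and $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemma \ref{bessel}, $\Gamma$ is positive and continuously differentiable, and $0\le\zeta\Gamma'(\zeta)\ll\sqrt\zeta$. In particular, $F(c)>0$. Stirling's formula gives
\begin{equation}\label{excess}
E_k(N)=\log\bigl(A_k(N)z^k\bigr)-\bigl(c+c\log(\zeta/c)+o(1)\bigr)L.
\end{equation}
Since $A_k(N)z^k\le\Xi(\zeta)$ for every $\zeta$, Lemma \ref{grand} shows that $\limsup E_k(N)/L\le F(c)$.

For the converse, let $\eta>0$ be small, and choose $\zeta\asymp_c1$ with $\zeta(1+\Gamma'(\zeta))=c-2\eta$. Apply Lemma \ref{grand} at $\zeta e^{\pm s}$ for a small fixed $s>0$. By Chernoff's bound, the terms with $|j-(c-2\eta)L|>\eta L$ make up a proportion $o(1)$ of $\sum_jA_j(N)z^j$. So some $j\in[k-4\eta L,k]$ satisfies $A_j(N)z^j\gg\Xi(\zeta)/L$.

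An integer counted by $A_{i+1}(N)$ has at most $i+1$ prime factors exceeding $N/2$. Hence, for $i<k$,
$$A_{i+1}(N)z\ge A_i(N)\,z\,\frac{\pi(N)-\pi(N/2)}{i+1}\gg_cA_i(N).$$
It follows that $A_k(N)z^k\ge e^{-O_c(\eta L)}\Xi(\zeta)$. By \eqref{excess} and Lemma \ref{grand}, $\liminf E_k(N)/L\ge F(c)-O_c(\eta)$.
\end{proof}

\section{Large dimensions}\label{large}

In this section we prove Theorem \ref{th4}. Let $z=k/(k+\Pi)$, $W=\log(1/z)$ and $K=\min\{k,\Pi\}$. Then $z\Pi\asymp K$ and $K/L\to\infty$. For $x,x'>0$ define
\begin{align*}
\varphi(x,x')&=\min_{\substack{\alpha\alpha'=z\\z<\alpha<1}}\Bigl\{x\log\frac{1-z}{1-\alpha}+x'\log\frac{1-z}{1-\alpha'}\Bigr\}\\
&=\min_{\xi>0}\bigl\{x\log(1+1/\xi)+x'\log(1+z\xi)\bigr\}.
\end{align*}
The two expressions are related by $\alpha=(1+z\xi)/(1+\xi)$. The function $\varphi$ is symmetric, increasing in each variable, and homogeneous of degree one. The minimum is attained when
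\begin{equation}\label{opt}
\frac{x\alpha}{1-\alpha}=\frac{x'\alpha'}{1-\alpha'}.
\end{equation}
We also have
\begin{equation}\label{phib}
\tfrac12\min\{x,x',\sqrt{zxx'}\}\le\varphi(x,x')\le\min\bigl\{2\sqrt{zxx'},\ x+x\log(1+zx'/x)\bigr\}.
\end{equation}
For the lower bound, consider separately $\xi\le1$, $\xi\ge1/z$ and $1<\xi<1/z$. For the upper bound, take $\xi=\sqrt{x/(zx')}$ and $\xi=x/(zx')$.

Put $\varrho(t)=e^t/t$, $\varphi_*(t)=\varphi(\varrho(t),\varrho(L-t))$ and $I=\int_3^{L/2}\varphi_*(t)\,dt$. By \eqref{phib},
\begin{equation}\label{smallt}
\varphi_*(t)\ll_{t_0}L\qquad(3\le t\le t_0).
\end{equation}
We shall show that $E_k(N)\sim I$. First we evaluate $I$.

\begin{lemma}\label{Ilem}
We have $I\sim2\Phi(z)\vartheta^{-1}\arcsin(\vartheta)\sqrt N/L$. Consequently, $I=o(K)$ and $L\log(K/L)=o(I)$.
\end{lemma}

\begin{proof}
Let $\psi(v)=\varphi(e^{-v},e^v)$ and $v(t)=L/2-t-\frac12\log((L-t)/t)$. Then
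\begin{equation}\label{vt}
\varphi_*(t)=\sqrt{\frac N{t(L-t)}}\,\psi(v(t)),\qquad v(L/2)=0,\qquad1-\frac1t\le-v'(t)\le1
\end{equation}
for $3\le t\le L/2$. By \eqref{phib}, $\psi\le2\sqrt z$ everywhere, and $\psi(W/2+s)\ll\sqrt z\,e^{-s/2}$ for $s\ge0$. By passing to subsequences, we may assume that $W$ either converges or tends to infinity.

If $W$ converges, then $\vartheta\to0$, and dominated convergence gives $I\sim(\sqrt N/L)\int_{-\infty}^\infty\psi(v)\,dv$. The optimal $\xi$ in the definition of $\psi(v)$ satisfies $e^{-2v}=z\xi(1+\xi)/(1+z\xi)$, so it decreases from $\infty$ to $0$ as $v$ increases. Since the minimum is stationary in $\xi$, we have $\psi+\psi'=2e^v\log(1+z\xi)$. Integrating by parts, we get
$$\int_{-\infty}^\infty\psi\,dv=2\int_{-\infty}^\infty e^v\log(1+z\xi)\,dv=2\int_0^\infty\frac{ze^v}{1+z\xi}\,d\xi=2\Phi(z).$$

Now let $W\to\infty$. Since $v(3)-W/2\ge\frac12\log K-O(1)$, there is a point $t_1\to\infty$ with $v(t_1)=W/2$. As $\log((L-t_1)/t_1)\le(L-2t_1)/t_1$, we have $L-2t_1\sim W$. For $v=W/2-s\ge0$, rescaling $\xi$ gives
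$$\psi(v)=\sqrt z\,\min_{\xi>0}\bigl\{A\log(1+1/(A\xi))+B\log(1+\xi/B)\bigr\},\qquad A=e^s\le B=e^{W/2+v}.$$
So $\psi(v)/\sqrt z\to2$ uniformly as $s\to\infty$. For each fixed $s_1$, the range $t\le t_1+s_1$ contributes $O_{s_1}(\sqrt{zN/(t_1L)})$ to $I$. This is $o(\sqrt{zN}\,W/L)$, because either $t_1\gg L$ or $W\gg L$. Therefore
$$I\sim2\sqrt{zN}\int_{t_1}^{L/2}\frac{dt}{\sqrt{t(L-t)}}=2\sqrt{zN}\arcsin\Bigl(1-\frac{2t_1}L\Bigr)\sim2\sqrt{zN}\arcsin\vartheta.$$
This is the stated formula, since $\Phi(z)\sim\sqrt z\,W$.

In all cases $I\asymp(1+W)\sqrt{K/L}\ll\sqrt{KL}=o(K)$. If $K\le\sqrt N$, then $W\gg L$ and $I\gg L\sqrt{K/L}$. Otherwise $I\gg N^{1/5}$. The last assertion follows.
\end{proof}

Let $G(a,b)=(a+b)\log(a+b)-a\log a-b\log b$. For positive integers $a$ and $b$, Stirling's formula gives
\begin{equation}\label{stir}
\log\binom{a+b}a=G(a,b)+O\bigl(\log(2+\min\{a,b\})\bigr).
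\end{equation}
Note that $G(\Pi,k)=-\Pi\log(1-z)-k\log z$.

\begin{lemma}\label{biglow}
We have $E_k(N)\ge(1-o(1))I$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and a large $t_0=t_0(\eta)$. Let $t_j=L/2-j\eta$ for $1\le j\le J$, where $J$ is maximal with $t_J\ge t_0$. Let $q_j$ and $p_j$ be the numbers of primes whose logarithms lie in $(t_j-\eta,t_j]$ and in $(L-t_j-\eta,L-t_j]$, respectively. These intervals are all disjoint. The Prime Number Theorem, the monotonicity and homogeneity of $\varphi$, and \eqref{smallt} give
\begin{equation}\label{riemann}
\sum_j\varphi(q_j,p_j)=(1+O(\eta))I+O_\eta(L).
\end{equation}
Let $n_j^*$ be the common value in \eqref{opt} for $(x,x')=(q_j,p_j)$, and set
$$n_j=\lceil n_j^*\rceil,\qquad k_0=k-\sum_jn_j,\qquad\Pi_0=\Pi-\sum_j(p_j+q_j)\ge\Pi/2.$$
We have $(n_j^*)^2=z(q_j+n_j^*)(p_j+n_j^*)$. Hence $n_j^*\ge z(p_j+q_j)$ and $n_j^*\ge\sqrt{zp_jq_j}\ge1$, where we used that $zp_jq_j\gg_\eta K/L$. By \eqref{phib},
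$$0\le(1-z)n_j^*-z(p_j+q_j)=\frac{zp_jq_j}{n_j^*}\le2\varphi(q_j,p_j).$$
Summing over $j$ and using $(1-z)k=z\Pi$, we find that
$$0\le\mathcal D:=z\Pi_0-(1-z)k_0\ll I=o(K).$$
In particular, $k_0\ge k/4$.

Take at most $n_j$ primes, with repetition, from each of the two intervals belonging to $j$. They can be grouped into $n_j$ factors, each at most $N$. Do this for every $j$, and add at most $k_0$ of the remaining $\Pi_0$ primes. This shows that
$$A_k(N)\ge\binom{\Pi_0+k_0}{k_0}\prod_j\binom{q_j+n_j}{n_j}\binom{p_j+n_j}{n_j}.$$
We apply \eqref{stir} to each factor. By concavity of the logarithm, the errors add up to $O(L+J\log(2+K/J))=o(I)$.

The function $n\mapsto G(q_j,n)+G(p_j,n)+n\log z+(p_j+q_j)\log(1-z)$ equals $\varphi(q_j,p_j)$ at $n_j^*$. On $[n_j^*,n_j]$, its derivative $\log(z(q_j+n)(p_j+n)/n^2)$ is at least $-2\log2$. So
$$G(q_j,n_j)+G(p_j,n_j)\ge\varphi(q_j,p_j)-n_j\log z-(p_j+q_j)\log(1-z)-O(1).$$
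Lastly, bounding a relative entropy by the corresponding $\chi^2$-distance gives
$$G(\Pi_0,k_0)\ge-\Pi_0\log(1-z)-k_0\log z-\frac{\mathcal D^2}{z(1-z)(\Pi_0+k_0)}.$$
The last term is $O(I^2/K)=o(I)$. Adding these inequalities, we get
$$\log A_k(N)\ge G(\Pi,k)+\sum_j\varphi(q_j,p_j)-o(I).$$
Now use \eqref{stir} and \eqref{riemann}, and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{bigup}
We have $E_k(N)\le(1+o(1))I$.
\end{lemma}

\begin{proof}
For $3\le t\le L/2$ let $w(t)=-\log\alpha$, where $\alpha$ is optimal in the definition of $\varphi_*(t)$. By \eqref{opt},
\begin{equation}\label{weq}
e^{-2v(t)}=\frac{e^w-1}{e^{W-w}-1}.
\end{equation}
Thus $w\le W/2$, with equality at $t=L/2$. Extend $w$ to $[0,L]$ by setting $w(t)=tw(3)/3$ on $[0,3]$ and $w(L-t)=W-w(t)$.

We claim that $w(t)/t$ is non-decreasing on $(0,L/2]$. Let $3\le t\le L/2$. By \eqref{weq},
$$(e^w-1)^2\le e^{W-2v}\le e^{2t}L/(zN)=o(e^{2t}),$$
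so $w\le t-2$. Logarithmic differentiation of \eqref{weq}, together with \eqref{vt}, gives $w'>0$ and
$$2\Bigl(1-\frac1t\Bigr)\le w'\Bigl(\frac1{1-e^{-w}}+\frac1{1-e^{w-W}}\Bigr)\le2w'\Bigl(1+\frac1w\Bigr).$$
Hence $w'\ge w/t$, which proves the claim.

It follows that $\sum_lw(t_l)\le W$ whenever $t_l>0$ and $\sum_lt_l\le L$. Indeed, if all $t_l\le L/2$, then $w(t_l)\le t_lW/L$. If instead $t_1>L/2$, then $\sum_{l>1}w(t_l)\le w(L-t_1)=W-w(t_1)$.

Therefore the completely multiplicative function with $y(p)=e^{-w(\log p)}$ satisfies $y(n)\ge z$ for all $n\le N$. Consequently $z^kA_k(N)\le\prod_{p\le N}(1-y(p))^{-1}$, and \eqref{stir} gives
$$E_k(N)\le\sum_{p\le N}g(\log p)+O(L),\qquad g(t)=\log\frac{1-z}{1-e^{-w(t)}}.$$
The function $g$ decreases to $g(L)=0$, and
$$\varrho(t)g(t)+\varrho(L-t)g(L-t)=\varphi_*(t)\qquad(3\le t\le L/2).$$
By \eqref{smallt}, we have $g(\log2)\le g(3)+O(1)\ll L$ and $\int_{L-3}^L\varrho g\ll L$. For any fixed $\eta>0$, partial summation and the Prime Number Theorem now give
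$$\sum_{p\le N}g(\log p)\le(1+\eta)\int_3^L\varrho(t)g(t)\,dt+O_\eta(g(\log2))=(1+\eta)I+O_\eta(L).$$
Since $L=o(I)$, the lemma follows.
\end{proof}

Lemmas \ref{Ilem}, \ref{biglow} and \ref{bigup} together prove Theorem \ref{th4}.

\section{Estimates from order statistics}\label{ord}

It remains to prove Lemma \ref{walk}. We use the following estimate of Ford \cite{kf3}, in the form stated in \cite[Lemma 5.1]{dk1}.

\begin{lemma}\label{ford}
Let $U_1\le\cdots\le U_R$ be the order statistics of $R\ge1$ independent uniform variables on $[0,1]$. If $a,b>0$ and $a+b>R$, then
$$\PP\Bigl(U_i\ge\frac{i-a}b\ (1\le i\le R)\Bigr)\ll\frac{(a+1)(a+b-R+1)}R.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{walk}]
(a) We may assume that $n\ge1$ and that $R=un+x-y$ is a non-negative integer. Realize the $\xi_j$ as the increments of a Poisson process of rate $u$. Given that it has $R$ points in $[0,n]$, these are distributed as $nU_1,\dots,nU_R$. If $X(s)\le x$ for all integers $s\le n$, then for every real $t\le n$ there are at most $ut+x+u$ points in $[0,t]$. Hence $U_i\ge(i-x-u)/(un)$ for all $i$. By Lemma \ref{ford}, the conditional probability of this event is $O(u^2(x+1)(y+1)/(R+1))$, a bound that is trivial if $R=0$. Since
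$$\frac{\PP(\mathrm{Poisson}(un)=R)}{R+1}=\frac{\PP(\mathrm{Poisson}(un)=R+1)}{un}\ll(un)^{-3/2}$$
and $u\le k$, part (a) follows.

(b) Let $R=\lfloor un\rfloor$ and $\theta=k^{-4}$. Condition on $\xi_1+\cdots+\xi_n=R$, an event of probability $\gg(un)^{-1/2}$. The conditional law is invariant under cyclic shifts. Put
$$\widetilde X(s)=\sum_{j\le s}\xi_j-\frac{sR}n,\qquad M=\max_{0\le s\le n}\widetilde X(s),\qquad Y=\sum_{s=1}^ne^{\theta(\widetilde X(s)-M)}.$$
Then $X\le\widetilde X$, and part (a) gives $\PP(M\le x)\ll k^{3/2}(x+1)^2/n$ for $x\ge0$. A cyclic shift by $s$ places leaves $Y$ unchanged and replaces $M$ by $M-\widetilde X(s)$. Therefore
$$\EE Y=n\,\EE e^{-\theta M}\ll k^{3/2}\theta^{-2}\le k^{10}.$$
By Markov's inequality, $Y\le k^C$ with probability at least $1/2$. Every sequence has a cyclic shift for which $M=0$. So with probability at least $1/(2n)$ we have both $M=0$ and $Y\le k^C$, and these imply \eqref{good}.
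\end{proof}

\end{document}
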